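\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym,enumerate}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mix}{\operatorname{mix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

\title{Gradient-like flows are gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\sloppy

\begin{abstract}
We prove that a smooth flow on a closed Riemannian manifold is topologically equivalent to the gradient flow of a $C^\infty$ function if and only if all its chain recurrent points are rest points. The metric is prescribed in advance, and nothing is assumed about the structure of the set of rest points. More generally, we characterize the gradient flows of smooth closed one-forms in a given cohomology class by the existence of a Lyapunov one-form. Thus the gradient-like part of a flow in C.~Conley's decomposition is a true gradient flow after a change of coordinates.
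\end{abstract}

\section{Introduction}\label{intro}

C.~Conley showed that every flow on a compact space behaves like a gradient flow away from its chain recurrent set. We write $x\cdot t$ for the position at time $t$ of the point $x$.

\begin{theorem}[C.~Conley \cite{C,C1}]\label{conley}
Let $R$ be the chain recurrent set of a continuous flow on a compact metric space $X$. There is a continuous function $L:X\to\R$ such that $L(x\cdot t)<L(x)$ for $x\notin R$ and $t>0$, and $L(R)$ is nowhere dense in $\R$.
\end{theorem}

M.~Farber, T.~Kappeler, J.~Latschev and E.~Zehnder \cite{FKLZ} carried this principle further, replacing functions by closed one-forms. A continuous closed one-form is a family of local continuous functions whose differences are locally constant. It has line integrals and a real cohomology class \cite{Fa,FKLZ}.

\begin{definition}[\cite{FKLZ}]\label{lyap}
Let $Y$ be a closed invariant set of a flow $\Phi$. A continuous closed one-form $\omega$ is a Lyapunov one-form for $(\Phi,Y)$ if
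\begin{enumerate}
\item[{\rm (L1)}] $\int_x^{x\cdot t}\omega<0$ along the trajectory whenever $x\notin Y$ and $t>0$;
\item[{\rm (L2)}] $\omega=df$ near $Y$, where $f$ is continuous and constant on the components of $Y$.
\end{enumerate}
\end{definition}

We will also use the conclusion of Sard's theorem as a condition on $\omega$:
\begin{enumerate}
\item[(L3)] {\it the set $f(Y)$ is nowhere dense in $\R$.}
\end{enumerate}
It does not depend on the choice of $f$. It holds for Conley's function, for the forms constructed in \cite{FKLZ}, and whenever $Y$ has at most countably many components.

Flows with a Lyapunov function or one-form are called gradient-like, and they are the objects to which Morse, Novikov and Lusternik--Schnirelman theory are applied. The aim of this paper is to decide how far they are from actual gradient flows. One might expect a large gap. A gradient field depends on one function, while a gradient-like field depends on $\dim M$ functions. It may spiral, it may become almost tangent to the level sets near $Y$, and its invariant sets may be wild. We show that, up to topological equivalence, there is no gap.

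Throughout, {\it smooth} means $C^\infty$. The {\it gradient flow} of a closed one-form $\alpha$ for a metric $g$ is the flow of $-\grad_g\alpha$, where $\grad_g\alpha$ is the vector field dual to $\alpha$. Here is our main result.

\begin{theorem}\label{main}
Let $\Phi$ be a continuous flow on a closed smooth manifold $M$, and let $Y$ be a closed invariant set such that $\Phi$ is generated on $M-Y$ by a smooth vector field. Let $\xi\in H^1(M;\R)$, and let $g$ be any smooth Riemannian metric on $M$. The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The class $\xi$ contains a Lyapunov one-form for $(\Phi,Y)$ satisfying {\rm (L3)}.
\item There are
\begin{itemize}
\item a smooth closed one-form $\alpha$ in the class $\xi$, which is exact near $Y$ and whose zero set is $Y$, and
\item a homeomorphism $h:M\to M$ homotopic to the identity, which fixes $Y$ pointwise and is a diffeomorphism of $M-Y$,
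\end{itemize}
such that $h$ maps the oriented trajectories of $\Phi$ in $M-Y$ onto those of $-\grad_g\alpha$.
\end{enumerate}
If {\rm (i)} holds, $h$ can be chosen arbitrarily $C^0$-close to the identity, and $\alpha$ can be chosen to vanish to infinite order on $Y$.
\end{theorem}

Two flows are {\it topologically equivalent} if some homeomorphism maps the oriented trajectories of one onto those of the other. The case $\xi=0$ gives a dynamical characterization of gradient flows.

\begin{corollary}\label{char}
Let $(M,g)$ be a closed Riemannian manifold. A smooth flow on $M$ is topologically equivalent to the $g$-gradient flow of a smooth function if and only if each of its chain recurrent points is a rest point.
\end{corollary}

In particular, the topological types of gradient flows on $M$ are the same for all metrics. For arbitrary flows we can strengthen Theorem \ref{conley} and the main theorem of \cite{FKLZ}. The latter associates with $\xi$ a closed invariant set $R_\xi\subset R$ and gives two conditions, (A) and (B), for the existence of a Lyapunov one-form. Condition (A) says that $\xi|_{R_\xi}=0$. Condition (B) says that $\xi\le-1$ on the homology classes of all sufficiently long, almost closed orbit segments in $R-R_\xi$.

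\begin{corollary}\label{upgrade}
Let $\Phi$ be a smooth flow on a closed Riemannian manifold $(M,g)$.
\begin{enumerate}[{\rm (a)}]
\item There are a smooth function $F$ with critical set $R$ and a homeomorphism of $M$, fixing $R$ pointwise, which maps the oriented trajectories of $\Phi$ in $M-R$ onto those of $-\grad_gF$.
\item If $\xi$ satisfies conditions {\rm (A)} and {\rm (B)} of \cite{FKLZ}, then statement {\rm (ii)} of Theorem \ref{main} holds with $Y=R_\xi$.
\end{enumerate}
\end{corollary}

There is also a local version. Recall that a rest point is an {\it isolated invariant set} if it has a neighborhood containing no other complete trajectory.

\begin{corollary}\label{local}
Let $p$ be an isolated rest point of a smooth vector field on $\R^n$. The flow near $p$ is topologically equivalent to the Euclidean gradient flow of a smooth function near a critical point if and only if $\{p\}$ is an isolated invariant set.
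\end{corollary}

The problem of recognizing gradient flows goes back to S.~Smale \cite{Sm}, who treated flows with nondegenerate rest points and transversal invariant manifolds. Morse--Smale flows without closed orbits are topologically equivalent to gradient flows \cite{NP}; for flows on surfaces see also \cite{KY}. Beyond such classes, the usual approach keeps the vector field and its Lyapunov function and looks for a metric. Away from the rest points this is linear algebra \cite{BCF}. The metric so obtained generally does not extend over the rest points, and criteria for its extension are studied in \cite{BM,Ci}. Accordingly, gradient-like flows are treated as a class larger than gradient flows; see for instance \cite[\S2]{FJ}. The papers \cite{FKLZ,FKLZ2} produce continuous and smooth Lyapunov one-forms, but do not relate the trajectories to the gradient lines of a metric on $M$. As far as we know, Theorem \ref{main} is new even for one degenerate rest point and an unspecified smooth metric, and also for $Y=\emptyset$ and a prescribed metric.

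The theorem has two limitations. The homeomorphism $h$ does not preserve the time parameter. The zeros of the form $\alpha$ that we construct are degenerate, even if the rest points of $\Phi$ are hyperbolic.

We keep the metric and move the flow, treating orthogonality of the flow to the level sets as an underdetermined differential equation for $h$. The first step makes the flow almost orthogonal to the level sets, by a variant of the corrugations of J.~Nash \cite{N1} and N.~Kuiper \cite{Ku}. The second step replaces the Lyapunov form by one that decays very fast at $Y$ while its logarithmic derivatives grow slowly. The third step makes the orthogonality exact. It uses many copies of one Euclidean solution at which the linearized equation is algebraically solvable. The role of this solution is that of Nash's free maps \cite{N2} and of the reference trajectory in J.-M.~Coron's return method \cite{Co}. The algebraic solution of underdetermined linear equations is an idea of M.~Gromov \cite[\S2.3.8]{Gr}. The one deep result that we use is the Nash--Moser theorem with an approximate right inverse, an idea of E.~Zehnder \cite{Ze}, in the form given by R.~Hamilton \cite{Ha}.

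\section{Lyapunov pairs}\label{pairs}

In the situation of Theorem \ref{main} we put $U=M-Y$ and $n=\dim M$. Let $d(x)=\min\{1,\dist(x,Y)\}$, with $d=1$ if $Y=\emptyset$. Norms, distances and covariant derivatives $\nabla^k$ refer to $g$ unless stated otherwise.

\begin{definition}
A Lyapunov pair $(V,\omega)$ consists of a smooth vector field $V$ on $U$ and a continuous closed one-form $\omega$ on $M$ in the class $\xi$, such that $\omega$ is smooth on $U$, $\omega(V)<0$ on $U$, and {\rm (L2)} and {\rm (L3)} hold.

The angle of the pair is the function $\angle(V,-\grad_g\omega)$ on $U$. The pair is orthogonal for a metric $\beta$ on $U$ if $V$ is $\beta$-orthogonal to $\ker\omega$.
\end{definition}

A diffeomorphism $h$ of $U$ will be called {\it $\eps$-small} if $\dist(h(x),x)\le\eps\,d(x)$ for all $x\in U$. For small $\eps$ it extends by the identity on $Y$ to a homeomorphism of $M$ homotopic to the identity. It therefore carries a Lyapunov pair $(V,\omega)$ to the Lyapunov pair $h_*(V,\omega)=(h_*V,(h^{-1})^*\omega)$.

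The following smoothing argument is standard; compare \cite[\S4.3]{FKLZ}.

\begin{lemma}\label{smooth}
Suppose that {\rm (i)} of Theorem \ref{main} holds, and let $V$ generate $\Phi$ on $U$. Then $V$ belongs to a Lyapunov pair.
\end{lemma}
\begin{proof}
Let $\omega_0$ be the given form, and put
$$u(x)=\int_0^1\Big(\int_x^{x\cdot t}\omega_0\Big)dt,\qquad \omega_1=\omega_0+du.$$
By (L2), $u=0$ on $Y$. The derivative along the flow of a local primitive of $\omega_1$ is $\int_x^{x\cdot1}\omega_0$. This is continuous, and negative on $U$. In particular $V$ has no zeros.

Take a locally finite cover of $U$ by relatively compact flow boxes, a subordinate partition of unity $\{\chi_i\}$, and primitives $f_i$ of $\omega_1$ in the boxes. Convolution in a flow box commutes with $V$. Hence there are smooth functions $f_i'$ for which $f_i'-f_i$ and $V(f_i'-f_i)$ are as small as we wish on $\supp\chi_i$. Put $u'=\sum\chi_i(f_i'-f_i)$. The form $\omega=\omega_1+du'$ is smooth on $U$, because the differences $f_i-f_j$ are locally constant. If the approximations are close enough, then $\omega(V)<0$ and $u'$ extends continuously by zero to $Y$. The values of the primitive on $Y$ have not changed, so (L2) and (L3) persist.
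\end{proof}

\section{Free metrics}\label{free}

In this section $n=m+1\ge2$. We use coordinates $(t,y)\in\R\times\R^m$ and write $D(\varrho)$ for the closed ball of radius $\varrho$ about $0$ in $\R^m$. The symbols $\nabla$, $\dv$ and $\Hess$ refer here to the variable $y$ only. For a symmetric $2$-tensor $\gamma$ put
$$\mix\gamma=\big(\gamma(\del_t,\del_{y_i})\big)_{i=1}^m.$$
A metric $\gamma$ is {\it split} if $\mix\gamma=0$. This means that the $t$-lines are orthogonal to the level sets of $t$.

\subsection{The linearized equation}

Write a split metric as $\beta=a^2dt^2+\sum b_{ij}\,dy_i\,dy_j$, and put
$$G=a^2b^{-1},\qquad G_j=\del_t^jG.$$
The values of $G_j$ lie in the space ${\rm Sym}_m$ of symmetric matrices. The divergence of a matrix is taken row by row.

\begin{definition}
Fix an integer $J$. A split metric is free at a point if at that point the linear map
\begin{equation}\label{sigma}
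\Sigma:\R^{J+1}\to{\rm Sym}_m\times\R^m,\qquad (c_0,\dots,c_J)\mapsto\Big(\sum c_jG_j,\ \sum c_j\dv G_j\Big)
\end{equation}
is onto.
\end{definition}

This is an open condition on a finite jet of the metric.

\begin{lemma}\label{inverse}
Let $\beta$ be free at every point of a domain. There is a linear differential operator $P_\beta$, from $\R^m$-valued functions to vector fields, such that
$$\mix(\mathcal L_{P_\beta e}\,\beta)=e\quad\text{for all }e.$$
Its coefficients are smooth functions of a finite jet of $\beta$.
\end{lemma}
\begin{proof}
For a vector field $\zeta=u\,\del_t+\sum w_i\del_{y_i}$ one has
$$\mix(\mathcal L_\zeta\beta)=b\,\del_tw+a^2\nabla u=b\,(\del_tw+G\nabla u).$$
Define functions $c_j$ by $c=\Sigma^T(\Sigma\Sigma^T)^{-1}(0,-b^{-1}e)$. Then $\sum c_jG_j=0$ identically, and $\sum c_j\dv G_j=-b^{-1}e$. Taking the divergence of the first identity gives $\sum G_j\nabla c_j=b^{-1}e$. Now put
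$$u=\sum_{j}(-\del_t)^jc_j,\qquad w=\sum_j\sum_{l=0}^{j-1}G_l\,(-\del_t)^{j-1-l}\nabla c_j .$$
The $t$-derivative of the inner sum telescopes to $G_j\nabla c_j-G(-\del_t)^j\nabla c_j$. Hence $\del_tw+G\nabla u=\sum G_j\nabla c_j=b^{-1}e$.
\end{proof}

\subsection{A free solution in Euclidean space}

The Euclidean metric $g_0$ is split but not free. It becomes free after a compactly supported change of coordinates.

\begin{lemma}\label{model}
There are an integer $J$, a number $\rho\in(0,1/8)$, and a diffeomorphism $h_0$ of $\R^n$ supported in the interior of $[-1,1]\times D(1)$, such that $\beta_0=h_0^*g_0$ is split everywhere and free on the closed ball $B\subset\R^n$ of radius $4\rho$ about the origin.
\end{lemma}
\begin{proof}
Let $p_1,\dots,p_L$ be the monomials $y_iy_j$ and $y_i^3$. Choose a smooth function $u(t,y)$, odd in $t$ and supported in the interior of $[-1,1]\times D(1)$, such that near the origin
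$$u=\sum_{l=1}^L\frac{t^{2l-1}}{(2l-1)!}\,p_l(y).$$
For small $\eps>0$ the function $F=t+\eps u$ satisfies $\del_tF>0$. Let $h_0(t,y)$ be the point at which the Euclidean gradient line of $F$ through $(-1,y)$ meets the level $F=t$. Then $h_0$ is a diffeomorphism, and $h_0^*g_0$ is split because gradient lines are orthogonal to levels.

Since $F$ is odd in $t$, the reflection $t\mapsto-t$ permutes the gradient lines. Each of them crosses the mirror $\{t=0\}=\{F=0\}$ and is therefore mapped to itself. So the line through $(-1,y)$ passes through $(1,y)$, and $h_0$ has the required support.

With errors $O(\eps^2)$ in every $C^k$-norm,
$$h_0(t,y)=\Big(t-\eps u,\ y+\eps\int_{-1}^t\nabla u\,dt'\Big),\qquad G=I-2\eps\Big(\del_tu\cdot I+\int_{-1}^t\Hess u\,dt'\Big).$$
The $p_l$ vanish to second order at $0$. Hence at the origin
$$(G_{2l},\dv G_{2l})=-2\eps\,\big(\Hess p_l(0),\,\nabla\Delta p_l(0)\big)+O(\eps^2).$$
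The vectors in parentheses span ${\rm Sym}_m\times\R^m$: the quadratic monomials give the first factor and the cubes give the second. Thus, with $J=2L$ and a fixed small $\eps$, the metric $\beta_0$ is free at the origin, and hence on a small ball.
\end{proof}

We fix $J$, $\rho$, $h_0$, $\beta_0$ and $B$. They depend only on $n$.

\subsection{Perturbations of the free solution}

We use the following theorem \cite[Part III, Theorem 3.3.1]{Ha}.

\medskip\noindent
{\it Let $\mathcal A(f,\eta)$ be a smooth tame map from an open subset of a product of two tame Fr\'echet spaces to a third, with $\mathcal A(f_0,\eta_0)=0$. Suppose that there are smooth tame maps $\mathcal V(f,\eta)e$, linear in $e$, and $\mathcal Q(f,\eta)\{e',e\}$, bilinear in $e'$ and $e$, such that
$$D_\eta\mathcal A(f,\eta)\,\mathcal V(f,\eta)e=e+\mathcal Q(f,\eta)\{\mathcal A(f,\eta),e\}.$$
Then for $f$ near $f_0$ the equation $\mathcal A(f,\eta)=0$ has a solution $\eta$ near $\eta_0$, given by a smooth tame map of $f$.}
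\medskip

Let $C_0^\infty(B)$ be the space of smooth functions on $B$ that vanish to infinite order on $\del B$. The spaces $C^\infty(B)$ and $C^\infty_0(B)$ are tame, and composition and nonlinear differential operators are smooth tame maps \cite[Part II, \S\S1.3, 2.2, 2.3]{Ha}. A family of smooth objects is {\it bounded} if it is bounded in each $C^k$-norm.

\begin{prop}\label{nash}
There are $s$ and $\eps_0>0$, depending only on $n$, with the following property. Let $\gamma$ be a smooth metric on $B$ with $\|\gamma-\beta_0\|_{C^s}<\eps_0$ and $\mix\gamma\in C_0^\infty(B)^m$. Then there is a diffeomorphism $h=\id+\eta$ of $B$, with $\eta\in C^\infty_0(B)^n$ and $\|\eta\|_{C^1}<1/2$, such that $h^*\gamma$ is split. If $\gamma$ runs through a bounded family, then $h$ and $h^{-1}$ can be chosen in bounded families.
\end{prop}
\begin{proof}
The symmetric tensors $\gamma$ with $\mix\gamma\in C_0^\infty(B)^m$ form a tame space. If $\eta\in C^\infty_0(B)^n$ and $\|\eta\|_{C^1}<1/2$, then $h=\id+\eta$ extends by the identity to a diffeomorphism of $\R^n$, and so preserves $B$. Put
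$$\mathcal A(\gamma,\eta)=\mix(h^*\gamma)\in C_0^\infty(B)^m .$$
Then $\mathcal A(\beta_0,0)=0$. Write $h^*\gamma=\beta+\widehat{\mathcal A}$, where $\beta$ is split and $\widehat e$ denotes the symmetric tensor whose only nonzero components are the mixed ones, equal to $e$. For $(\gamma,\eta)$ near $(\beta_0,0)$ the metric $\beta$ is free on $B$. The variation $\dot\eta=dh(\zeta)$ changes $h^*\gamma$ by $\mathcal L_\zeta(h^*\gamma)$. Taking $\zeta=P_\beta e$ and using Lemma \ref{inverse}, we get
$$D_\eta\mathcal A(\gamma,\eta)\,dh(P_\beta e)=e+\mix\big(\mathcal L_{P_\beta e}\,\widehat{\mathcal A}\big).$$
Differential operators preserve vanishing to infinite order on $\del B$. So the quoted theorem applies with $\mathcal Ve=dh(P_\beta e)$ and $\mathcal Q\{e',e\}=\mix(\mathcal L_{P_\beta e}\widehat{e'})$.

The solution is a tame map. Hence on some $C^s$-neighborhood of $\beta_0$ it satisfies $\|\eta\|_{C^k}\le C_k(1+\|\gamma\|_{C^{k+k_0}})$ for all $k$, with $k_0$ fixed. This bounds $h$. It also bounds $h^{-1}$, because $\|\eta\|_{C^1}<1/2$.
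\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Necessary conditions}

Assume (ii). The continuous closed one-form $h^*\alpha$ lies in the class $\xi$ and satisfies (L1). Near $Y$ we have $\alpha=df$ with $f$ smooth, and $f(Y)$ consists of critical values. By Sard's theorem this compact set is nowhere dense. So $f$ is constant on each component of $Y$, and $h^*\alpha=d(f\circ h)$ satisfies (L2) and (L3).

The rest of the section proves that (i) implies (ii). If $n=1$, every Lyapunov pair is orthogonal and only the second step is needed. In the first and third steps we assume $n\ge2$.

\subsection{First step: corrugation}

\begin{lemma}\label{corr}
There are absolute constants $q_0,C>0$ with the following property. Let $(V,\omega)$ be orthogonal for a metric $\beta$ on $U$. In a chart of $U$ diffeomorphic to $\R^n$, let $\varphi$ be a smooth function without critical points, and let $a$ be a smooth function with compact support. Assume that $q=\max|a\,d\varphi|_\beta\le q_0$.

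Then for every $\eps>0$ there are an $\eps$-small diffeomorphism $h$ and a metric $\beta'$, equal to $\id$ and $\beta$ outside $\supp a$, such that $h_*(V,\omega)$ is orthogonal for $\beta'$ and
$$|\beta'-(\beta-a^2d\varphi^2)|_\beta\le Cq^3+\eps .$$
\end{lemma}
\begin{proof}
In this proof tensors are measured by their operator norms for $\beta$, and vectors are identified with covectors by $\beta$. Decompose $p=\grad_\beta\varphi$ as $p'+p''$, with $p'\in\ker\omega$ and $p''\in\R V$, and put $p^*=p'-p''$. The tensor
$$S=p^*\otimes p+p\otimes p^*=2(p'\otimes p'-p''\otimes p'')$$
satisfies $S(V,\ker\omega)=0$. For large $\lambda$ define, in the chart,
$$h(x)=x+\frac1\lambda\Big(\frac{\sqrt2\,a}{|p|}\sin(\lambda\varphi)\,p^*-\frac{a^2}4\sin(2\lambda\varphi)\,p\Big).$$
Then $dh=I+b\otimes d\varphi+O(1/\lambda)$, where
$$b=\sigma p^*+\mu p,\qquad \sigma=\frac{\sqrt2\,a}{|p|}\cos\lambda\varphi,\qquad \mu=-\frac{a^2}2\cos2\lambda\varphi .$$
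The norm of $b\otimes d\varphi$ is at most $2q$. So $h$ is a local diffeomorphism of $\R^n$ equal to the identity outside $\supp a$, and hence a diffeomorphism. It is $\eps$-small for large $\lambda$. We have
$$h^*(\beta-a^2d\varphi^2)=\beta+\sigma S+\big(2\mu+|b|^2-a^2(1+d\varphi(b))^2\big)d\varphi^2+O(1/\lambda).$$
Since $2\mu+\sigma^2|p|^2-a^2=0$, the third term has norm $O(q^3)$. The tensor $\beta+\sigma S$ is a metric if $q_0$ is small, and $(V,\omega)$ is orthogonal for it. Put $\beta'=h_*(\beta+\sigma S)$.
\end{proof}

\begin{prop}\label{almost}
For every Lyapunov pair and all $\theta,\eps>0$, there is an $\eps$-small diffeomorphism $h$ of $U$ such that the angle of $h_*(V,\omega)$ is at most $\theta$.
\end{prop}
\begin{proof}
Choose a metric $\gamma$ on $U$ for which the pair is orthogonal. After multiplying it by a large function, we may assume that $\gamma-g$ is positive definite. By Nash's decomposition \cite{N1},
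$$\gamma-g=\sum_{i\ge1}a_i^2\,d\varphi_i^2,$$
where the $a_i$ are smooth, their supports are compact subsets of charts and form a locally finite family in $U$, and the $\varphi_i$ are nonconstant linear functions in these charts.

Fix $\theta'\in(0,1/2)$. Starting from the metric $\gamma$, we remove the terms one after another. For the $i$-th term we apply Lemma \ref{corr} $N_i$ times with amplitude $a_i/\sqrt{N_i}$, each time replacing the pair and the metric by the new ones. As long as the accumulated error has $g$-norm at most $\theta'$, the current metric lies between $g/2$ and $2\gamma$. Hence $q=O(N_i^{-1/2})$, with a constant depending only on $a_i,\varphi_i,g,\gamma$. The cubic errors of the $N_i$ applications add up to $O(N_i^{-1/2})$, and the other errors are as small as we wish. We can therefore remove the $i$-th term with an error of $g$-norm at most $2^{-i}\theta'$, by a $2^{-i-1}\eps$-small diffeomorphism $h_i$ supported in $\supp a_i$.

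We may assume $\eps<1/2$. The compositions $h_i\circ\dots\circ h_1$ are then $\eps$-small, and so change $d(x)$ by a factor of at most $2$. By local finiteness, they and their inverses are eventually constant on each compact subset of $U$. The limit $h$ is an $\eps$-small diffeomorphism. The pair $h_*(V,\omega)$ is orthogonal for a metric $\beta$ with $|\beta-g|\le\theta'$, so its angle is $O(\theta')$.
\end{proof}

\subsection{Second step: flattening}

The form $\omega$ is only continuous at $Y$. We replace it by a smooth form with almost the same direction. Condition (L3) is used only here.

\begin{lemma}\label{plateau}
Let $(V,\omega)$ be a Lyapunov pair, $K\subset U$ a compact set, and $\theta\in(0,\pi/3)$. There is a smooth closed one-form $\alpha$ on $M$ in the class $\xi$ such that:
\begin{enumerate}[{\rm (a)}]
\item $\alpha=0$ near $Y$, and $\alpha=\omega$ on $K$;
\item $\angle(\alpha,\omega)\le\theta$ wherever $\alpha\ne0$;
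\item $|\nabla^k\alpha|\le C_k|\alpha|\,(1+|\log|\alpha||)^{2k}$ for every $k$, the right side being read as $0$ where $\alpha=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be an open neighborhood of $Y$, disjoint from $K$, such that $\omega=df$ near $\overline N$. Let $\chi:M\to[0,1]$ be smooth, supported in $N$, and equal to $1$ near $Y$. The support of $d\chi$ is a compact subset of $U$. Choose $\delta>0$ with $2\delta|d\chi|\le|df|\sin\theta$ on this set.

Normalizing the integer translates of the bump function $\exp(-1/(1-s^2))$ and rescaling, we obtain a partition of unity $\{\kappa_i\}_{i\in\Z}$ on $\R$ with $\supp\kappa_i=[(i-1)\delta,(i+1)\delta]$ and
\begin{equation}\label{bump}
|\kappa_i^{(k)}|\le C_k\,\kappa_i\,(1+|\log\kappa_i|)^{2k}.
\end{equation}
By (L3) there are numbers $c_i\notin f(Y)$ with $|c_i-i\delta|<\delta$. Since $f(Y)$ is compact, we can choose $\tau\in(0,1)$ with $2\delta\tau<\dist(c_i,f(Y))$ for all $i$. On $N$ put
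$$\ell=1-(1-\tau)\chi,\qquad f_i=c_i+\frac{f-c_i}{\ell},\qquad \alpha=\sum_i\kappa_i(f_i)\,df_i .$$
If $\kappa_i(f_i)\neq0$, then $|f_i-c_i|\le2\delta$, and so $|f-c_i|\le2\delta\ell$. Thus only finitely many terms occur, and they all vanish near $Y$, where $\ell=\tau$. Where $\chi=0$ we have $\alpha=df$. So $\alpha$ extends by $\omega$ to a smooth closed form on $M$ satisfying (a).

If $K_i$ is a primitive of $\kappa_i$, then $\alpha-\omega$ is the differential of $\sum_i(K_i(f_i)-K_i(f))$. This is a finite sum of continuous functions supported in $\supp\chi$. Hence $\alpha$ lies in the class $\xi$.

On the support of $\kappa_i(f_i)$ we have
$$\ell\,df_i=df-(f_i-c_i)\,d\ell,\qquad |(f_i-c_i)\,d\ell|\le|df|\sin\theta .$$
Therefore $df_i\ne0$ there and $\angle(df_i,\omega)\le\theta$. This proves (b). Since the supports are relatively compact in $U$, it also shows that $\kappa_i(f_i)\le C|\alpha|$. Now (c) follows from (\ref{bump}), because on a bounded interval the function $t(1+|\log t|)^{2k}$ is comparable to an increasing function.
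\end{proof}

\begin{prop}\label{flat}
Let $(V,\omega)$ be a Lyapunov pair, $\theta\in(0,\pi/3)$, and let $w:U\to[1,\infty)$ be continuous. There is a smooth closed one-form $\alpha$ on $M$ in the class $\xi$, with zero set $Y$, such that $\angle(\alpha,\omega)\le\theta$ on $U$. Moreover, with $A=e\cdot\max|\alpha|$ and $\Lambda=\log(A/|\alpha|)\ge1$, there are positive constants $c$, $C_k$ such that on $U$
\begin{equation}\label{tempered}
\Lambda\ge c\,w,\qquad |\nabla^k\alpha|\le C_k|\alpha|\Lambda^{2k+1}\quad(k\ge1).
\end{equation}
\end{prop}
\begin{proof}
Apply Lemma \ref{plateau} to compact sets exhausting $U$. We get forms $\alpha_1,\alpha_2,\dots$, each with compact support in $U$. For $j\ge2$ choose $\eps_j\in(0,2^{-j})$ so small that the function $a_j=\eps_j|\alpha_j|$ satisfies
\begin{equation}\label{weights}
a_j\le2^{-j}e^{-w},\qquad \eps_j|\nabla^k\alpha_j|\le2^{-j}a_j|\log a_j|^{2k+1}\quad(k\le j).
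\end{equation}
The second requirement can be met by Lemma \ref{plateau}(c), since $|\log a_j|=\log(1/\eps_j)-\log|\alpha_j|$ and $|\alpha_j|$ is bounded.

Put $\eps_1=1-\sum_{j\ge2}\eps_j$ and $\alpha=\sum_{j\ge1}\eps_j\alpha_j$. By (\ref{weights}) the series converges in every $C^k$-norm on $M$. So $\alpha$ is smooth and closed, vanishes to infinite order on $Y$, and lies in the class $\xi$.

All terms lie in the convex cone of angle $\theta<\pi/3$ about $\omega$. Hence so does $\alpha$, and $\eps_j|\alpha_j|\le2|\alpha|$ for every $j$. In particular $\alpha\ne0$ on $U$. The estimate for $\nabla^k\alpha$ follows by using (\ref{weights}) for $j\ge\max(k,2)$ and Lemma \ref{plateau}(c) for the finitely many other terms. Outside the compact set $\supp\alpha_1\subset U$ we have $|\alpha|\le e^{-w}$. This gives $\Lambda\ge cw$ on $U$.
\end{proof}

\subsection{Third step: exact orthogonality}

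\begin{prop}\label{exact}
There is $\theta_0>0$, depending only on $n$, with the following property. Let $(V,\alpha)$ be a Lyapunov pair with angle at most $\theta_0$, and put $v=V/|V|$. Let $r_0:U\to(0,\infty)$ be a smooth function such that
\begin{equation}\label{scale}
r_0\le Cd,\qquad|\nabla r_0|\le C,\qquad r_0^k\Big(|\nabla^kv|+\frac{|\nabla^k\alpha|}{|\alpha|}\Big)\le C_k\quad(k\ge1).
\end{equation}
Then for every $\eps>0$ there is an $\eps$-small diffeomorphism $h$ of $U$ such that $h_*(V,\alpha)$ is orthogonal for $g$, and $(h^{-1})^*\alpha=\alpha+du$ on $U$ with
\begin{equation}\label{uest}
|\nabla^ku|\le C_k'\,|\alpha|\,r_0^{1-k}\qquad(k\ge0).
\end{equation}
\end{prop}

\begin{proof}
We put copies of the solution $h_0$ in disjoint small cylinders, push the error along the flow into their free parts, and remove it there by Proposition \ref{nash}. Let $T\ge1$ be a constant depending only on $n$, specified in part (b). We then choose $\theta_0$ small depending only on $n$, and finally $\delta>0$ small depending on all the data. Put $r=\delta r_0$.

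\medskip\noindent{\it (a) Charts.}
Take normal coordinates at $x\in U$ and divide them by $r(x)$. By (\ref{scale}), a ball of fixed radius in these coordinates lies in $U$ if $\delta$ is small, and on it $r/r(x)=1+O(\delta)$. On this ball the objects
$$g/r(x)^2,\qquad -\alpha/(r(x)|\alpha(x)|),\qquad r(x)v$$
differ by $O(\delta)$ in each $C^k$-norm from, respectively, the Euclidean metric, a constant unit covector, and a constant unit vector at angle at most $\theta_0$ from that covector. The bounds are uniform in $x$.

Let $t$ be the primitive of $-\alpha/(r(x)|\alpha(x)|)$ that vanishes at $x$. Let $y$ be orthonormal coordinates on the hyperplane $\ker\alpha(x)$, extended so as to be constant along $V$. This gives a chart
$$\kappa_x:[-100T,100T]\times D(100T)\to U,\qquad \kappa_x(0,0)=x,$$
in which $V$ is a positive multiple of $\del_t$ and $\alpha$ is a constant multiple of $dt$.

A family of objects written in these charts will be called {\it small} if it is bounded and has the following property. For any $k$ and $\eta>0$, its $C^k$-norms are less than $\eta$, provided that $\theta_0$ is less than a constant depending only on $n,k,\eta$, and that $\delta$ is then sufficiently small. We will make only finitely many such requests. The family $\kappa_x^*g/r(x)^2-g_0$ is small.

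Put $Z_x(l,\varrho)=\kappa_x([-l,l]\times D(\varrho))$ for $l,\varrho\le10T$. Suppose that $Z_x(l,\varrho)$ meets $Z_{x'}(l',\varrho')$. The transition map on the second cylinder preserves the $t$-lines and multiplies $dt$ by a constant, so it has the form $(t,y)\mapsto(at+b,\psi(y))$. It differs from an isometry by a small map. Consequently
\begin{equation}\label{nest}
Z_{x'}(l',\varrho')\subset Z_x(l+3l',\varrho+3\varrho').
\end{equation}
Also, the volume of $Z_x(l,\varrho)$ is within a factor $2$ of $r(x)^n$ times the volume of the Euclidean cylinder.

\medskip\noindent{\it (b) The covering.}
Choose a maximal family of points $x_i$ for which the cylinders $Z_{x_i}(T,\rho/4)$ are pairwise disjoint. By comparison of volumes the family is locally finite. By (\ref{nest}) the cylinders $Z_{x_i}(4T,\rho)$ cover $U$.

If $Z_{x_j}(T,1)$ meets $Z_{x_i}(T,1)$, then $Z_{x_j}(T,\rho/4)\subset Z_{x_i}(4T,4)$. Comparing volumes, for each $i$ this happens for at most $N_0=C(n)\rho^{-m}$ indices $j$. The bound does not depend on $T$, and we take $T=3N_0+1$.

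We choose numbers $t_i\in[-T+1,T-1]$ inductively so that the sets
$$S_i=\kappa_{x_i}\big([t_i-1,t_i+1]\times D(1)\big)$$
are pairwise disjoint. This is possible: at most $N_0$ earlier sets interfere, each excludes an interval of length at most $5$ for $t_i$, and $5N_0<2(T-1)$.

Let $\kappa_i$ be the chart $\kappa_{x_i}$ with $t$ shifted so that $t_i$ becomes $0$, and let $r_i=r(x_i)$. Put
\begin{gather*}
P_i=\kappa_i([-5T,5T]\times D(\rho)),\qquad P_i^+=\kappa_i([-6T,6T]\times D(3\rho)),\\
Q_i=\kappa_i([-\rho,\rho]\times D(3\rho)).
\end{gather*}
The $P_i$ cover $U$. The {\it core} $Q_i$ lies in the interior of $\kappa_i(B)\subset S_i$. By another comparison of volumes, each $P_i^+$ meets fewer than $N$ others, where $N$ depends only on $n$. We can thus colour the indices with $N$ colours so that sets $P_i^+$ of the same colour are disjoint.

\medskip\noindent{\it (c) Inserting the free solution.}
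Let $h_1$ be $\kappa_ih_0\kappa_i^{-1}$ on each $S_i$ and the identity elsewhere, and put $\gamma=h_1^*g$. Let $W$ be the vector field that is $\gamma$-orthogonal to $\ker\alpha$ and satisfies $\alpha(W)=\alpha(V)$. In a chart we rescale $V$ and $W$ by a common factor so that $V=\del_t$ and $dt(W)=1$. Since $\beta_0$ and $g_0$ are split and the transition maps are controlled as in (a), we have:
\begin{equation}\label{state}
\gamma/r_i^2-\beta_0\ \text{ is small on }S_i,\qquad W-V\ \text{ is small in every chart.}
\end{equation}

\medskip\noindent{\it (d) Moving the error into the cores.}
We treat the colours in turn. Let $i$ have the current colour. In the chart $\kappa_i$, take a fixed cutoff function $\chi$ that equals $1$ on $P_i$ and is supported in $(-6T,6T)\times D(2\rho)$. Put
$$W'=V+(1-\chi)(W-V).$$
Let $\phi_t$ and $\phi'_t$ denote transport along $W$ and $W'$ from the level $-6T$ to the level $t\in[-6T,6T]$. We view them as maps of the variable $y$, defined on $D(1)$. They differ from the identity by small maps. They agree for $|y|\ge5\rho/2$, because the corresponding trajectories miss $\supp\chi$. Hence $\sigma=\phi_{6T}^{-1}\circ\phi'_{6T}$ is a diffeomorphism supported in $D(5\rho/2)$, and $\sigma-\id$ is small.

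Fix a smooth function $\nu:\R\to[0,1]$ with $\nu(t)=0$ for $t\le-\rho$ and $\nu(t)=1$ for $t\ge\rho$. Put $\sigma_t=\id+\nu(t)(\sigma-\id)$, and define $k_i$ by
$$k_i\big(t,\phi'_t(y)\big)=\big(t,\phi_t(\sigma_t(y))\big).$$
This map is the identity for $|y|\ge5\rho/2$. It is also the identity near $t=\pm6T$, where $W=W'$; near $t=6T$ this uses the definition of $\sigma$. So $k_i$ extends to a diffeomorphism of $U$ supported in $P_i^+$. It preserves $\alpha$, and $k_i-\id$ is small. Wherever $\sigma_t(y)$ does not depend on $t$, the map $k_i$ takes trajectories of $W'$ to trajectories of $W$. Therefore
$$k_i^*W=W'\quad\text{outside }Q_i.$$

Let $k$ be the product of the $k_i$ of the current colour; their supports are disjoint. Replace $\gamma$ by $k^*\gamma$. Since $k$ preserves $\alpha$, the field $W$ is replaced by $k^*W$, and (\ref{state}) remains true. At a point outside all cores the difference $W-V$ has been multiplied by $1-\chi$. Every point lies in some $P_i$, where $\chi=1$. After all $N$ colours we therefore have $W=V$ outside $\bigcup Q_i$. Let $h_2$ be the composition of the $N$ maps $k$, so that now $\gamma=(h_1\circ h_2)^*g$.

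\medskip\noindent{\it (e) Removing the error.}
The ball $\kappa_i(B)$ meets no core other than $Q_i$. So in the chart $\kappa_i$ the mixed part of $\gamma$ on $B$ is supported in the interior of $B$. By (\ref{state}), Proposition \ref{nash} applies to the bounded family of metrics $\gamma/r_i^2$. The resulting diffeomorphisms of the disjoint balls $\kappa_i(B)$ extend by the identity to a diffeomorphism $h_3$ of $U$. The pair $(V,\alpha)$ is orthogonal for $h_3^*\gamma$ everywhere. Hence, with $h=h_1\circ h_2\circ h_3$, the pair $h_*(V,\alpha)$ is orthogonal for $g$.

The map $h$ is a composition of $N+2$ diffeomorphisms. In the charts $\kappa_i$, these and their inverses form bounded families and move points by a bounded distance. The same is then true of $h$. It follows that $\dist(h(x),x)\le C\delta\, r_0(x)$, so $h$ is $\eps$-small if $\delta$ is small enough.

Finally, let $u(x)$ be the integral of $\alpha$ along the short geodesic from $x$ to $h^{-1}(x)$. Then $(h^{-1})^*\alpha=\alpha+du$, and on $P_i$
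$$u=-r_i\,|\alpha(x_i)|\,(t\circ h^{-1}-t).$$
The functions $t\circ h^{-1}-t$ form a bounded family in the charts. Each derivative with respect to $g$ costs a factor $r_i^{-1}$. On $P_i$ the quantities $r_i$ and $|\alpha(x_i)|$ are comparable to $r_0$ and $|\alpha|$, for fixed $\delta$. This proves (\ref{uest}).
\end{proof}

\subsection{End of the proof}

Assume (i). By Lemma \ref{smooth}, the generator of $\Phi$ on $U$ belongs to a Lyapunov pair. By Proposition \ref{almost}, after applying an $\eps$-small diffeomorphism we may assume that this pair $(V,\omega)$ has angle at most $\theta_0/2$.

Put $v=V/|V|$. Choose a continuous function $w\ge1/d$ on $U$ such that $|\nabla^kv|\le C_kw$ for every $k$. It suffices to take $w\ge|\nabla^kv|$ outside the $k$-th set of a compact exhaustion of $U$. Proposition \ref{flat}, with $\theta=\theta_0/2$, gives a smooth closed form $\alpha$. It is cohomologous to $\omega$, so it is exact near $Y$. By Sard's theorem $(V,\alpha)$ is a Lyapunov pair, and its angle is at most $\theta_0$.

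Put $r_0=\Lambda^{-4}$. By (\ref{tempered}) we have $r_0\le Cd$ and $|\nabla\Lambda|\le C\Lambda^3$, so $|\nabla r_0|\le C$. For $k\ge1$,
$$r_0^k\,\frac{|\nabla^k\alpha|}{|\alpha|}\le C_k\Lambda^{1-2k}\le C_k,\qquad r_0^k\,|\nabla^kv|\le C_k\Lambda^{1-4k}\le C_k .$$
Thus (\ref{scale}) holds, and Proposition \ref{exact} gives $h$ and $u$. By (\ref{uest}),
$$|\nabla^ku|\le C_k'\,A\,e^{-\Lambda}\Lambda^{4k}.$$
Since $\Lambda\ge c/d$, every derivative of $u$ tends to zero at $Y$ faster than any power of $d$. So $u$ extends by zero to a smooth function on $M$ that vanishes to infinite order on $Y$.

The form $\alpha'=\alpha+du$ is therefore smooth and closed on $M$. It lies in the class $\xi$, is exact near $Y$, and vanishes to infinite order on $Y$. On $U$ it equals $(h^{-1})^*\alpha$, so it has no zeros there. The field $h_*V$ is $g$-orthogonal to $\ker\alpha'$, and $\alpha'(h_*V)<0$. Hence $h_*V$ is a positive multiple of $-\grad_g\alpha'$. For both flows the trajectories in $U$ are the leaves of the corresponding oriented line fields. The composition of the two $\eps$-small diffeomorphisms, extended by the identity on $Y$, has all the properties required in (ii). \hfill$\Box$

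\section{Proofs of the corollaries}

\noindent{\bf Proof of Corollary \ref{upgrade}.}
For (a), let $L$ be the function of Theorem \ref{conley}. Then $dL$ satisfies (L1)--(L3) for $Y=R$, and we apply Theorem \ref{main} with $\xi=0$.

For (b), the Lyapunov one-form constructed in \cite[\S4.4]{FKLZ} equals $\lambda\,dL_1$ near $R_\xi$. Here $\lambda>0$, and $L_1$ is an average of $L$ along the flow. Since $L_1=L$ on $R\supset R_\xi$, condition (L3) holds, and Theorem \ref{main} applies. \hfill$\Box$

\medskip\noindent{\bf Proof of Corollary \ref{char}.}
If $R$ consists of rest points, the homeomorphism of Corollary \ref{upgrade}(a) is a topological equivalence on all of $M$.

The converse is classical. Let $h$ be an equivalence with the gradient flow of a smooth function $F$, and put $L=F\circ h$. If $x$ is not a rest point, Sard's theorem gives a regular value $c$ of $F$ with $L(x\cdot1)<c<L(x)$. By compactness there is $\eta>0$ such that $L(z\cdot t)\le c-\eta$ whenever $t\ge1$ and either $L(z)\le c$ or $z=x$. So a chain starting at $x$, with times at least $1$ and sufficiently small jumps, enters $\{L<c\}$ and stays there. It cannot return to $x$. \hfill$\Box$

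\medskip\noindent{\bf Proof of Corollary \ref{local}.}
Near an isolated critical point $p$ of a function, a complete gradient line that stays close to $p$ tends to $p$ in both directions. The function is constant on it, so the line is $\{p\}$. This property is preserved by topological equivalence, which proves necessity.

Conversely, let $\{p\}$ be an isolated invariant set of $V$. By F.~W.~Wilson and J.~Yorke \cite{WY}, there is a smooth function $L$ near $p$ with $dL(V)<0$ away from $p$ and $dL(p)=0$; the last condition is automatic from the first. Regard a small ball about $p$ as a subset of a flat torus. Extend $L$ from this ball to a smooth function on the torus with a finite critical set $Y$. Put $V'=\chi V-(1-\chi)\grad L$, where $\chi$ takes values in $[0,1]$, is supported in the ball, and equals $1$ near $p$. The zero set of $V'$ is $Y$, and $dL$ satisfies (L1)--(L3). Apply Theorem \ref{main} with the flat metric and restrict to a neighborhood of $p$. \hfill$\Box$

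\section{Examples}

\noindent{\bf Example 1.}
Let $\psi$ be any diffeomorphism of a closed manifold, and let $M$ be its mapping torus. The projection to the circle gives a Lyapunov one-form for the suspension flow, with $Y=\emptyset$. In this case $h$ is a diffeomorphism of $M$. Hence, for every metric on $M$, the map $\psi$ is smoothly conjugate to the return map of the gradient flow of a fibration $M\to S^1$. For instance, every diffeomorphism of $T^m$ isotopic to the identity arises in this way from a function on the flat torus $T^{m+1}$ with values in the circle.

\medskip\noindent{\bf Example 2.}
On $T^2$ let $V=\mu(x,y)\,(a\,\del_x+b\,\del_y)$, where $(a,b)\ne0$ and $\mu\ge0$ is smooth and vanishes at exactly one point $p$. Any constant one-form that is negative on $(a,b)$ satisfies (L1)--(L3) with $Y=\{p\}$. So for every metric this flow is topologically equivalent to the gradient flow of a smooth closed one-form with a single zero. Flows of this kind appear in \cite[\S7]{FKLZ} as examples in which $R-R_\xi$ is not closed. Thus Theorem \ref{main} also covers cases outside Corollary \ref{upgrade}(b).

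\medskip\noindent{\bf Example 3.}
Condition (L3) cannot be omitted. Let $Y\subset\R/\Z$ be a Cantor set and $V=\mu(x)\del_x$, where $\mu\ge0$ is smooth with zero set $Y$. Let $c:\R\to\R$ be continuous, constant on each interval complementary to the preimage of $Y$, and such that $c(x+1)=c(x)+1$. The function $f(x)=c(x)-x$ is defined on the circle, and $df$ satisfies (L1) and (L2). But every point of the circle is chain recurrent. By Corollary \ref{char}, the flow is not topologically equivalent to the gradient flow of a smooth function.

\end{document}
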